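\documentclass[abstract]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\roof}{roof}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{\mathsf{res}}
\DeclareMathOperator{\unit}{\mathsf{unit}}
\DeclareMathOperator{\counit}{\mathsf{counit}}
\DeclareMathOperator{\Unit}{\mathsf{Unit}}
\DeclareMathOperator{\comp}{\mathsf{comp}}
\DeclareMathOperator{\triv}{\mathsf{triv}}
\DeclareMathOperator{\bc}{\mathsf{bc}}
\DeclareMathOperator{\SGNT}{\mathsf{SGNT}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Sp}{\mathbf{Sp}}
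\newcommand{\arr}{\rightsquigarrow}

\title{Obvious natural morphisms of sheaves:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Reich's coherence theorem asserts, under two invertibility hypotheses, that
at most one transformation between two functors $\cdots f^*g_*\cdots$ can be
built from units, counits, functoriality isomorphisms, and the inverses of base
changes and of certain units. We show that the statement as printed is false,
because it allows too many units to be inverted. We prove it, with the same
two hypotheses and the same conclusion, when the inverted units remain monic
after one base change. The proof takes about two pages and uses no normal
forms, string diagrams or calculus of fractions.
\end{abstract}

Work with sheaves produces many diagrams of units, counits and base change
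maps, and one would like a general reason for them to commute.
Reich~\cite[Theorem~2.4]{Re} proposed one, in the tradition of Mac~Lane's
coherence theorem~\cite{ML}. He attaches to each composite of pullbacks and
pushforwards a span, called its roof, and asserts that two hypotheses on the
roofs of $F$ and $G$ leave room for at most one ``obvious'' transformation
$F\to G$. His argument establishes two normal forms, checks a list of
relations by string diagrams, and ends with a calculus of fractions. We know
of no other proof.

The theorem cannot be proved exactly as printed. Example~\ref{ex:groupoid}
satisfies all its hypotheses and violates its conclusion, and
Example~\ref{ex:line} shows the same failure for sheaves on the affine line.
The fault lies only in the class of units that may be inverted. We replace
Reich's conditions on such a unit by a single one, that it remain monic after
base change to the roof of~$G$, and prove the resulting theorem in every
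geofibered category. This gives the printed statement unchanged when no unit
is inverted, and also when every morphism is push-geolocalizing. For units
$a_*b^*\to a_*f_*f^*b^*$ of \'etale sheaves on varieties, with $(a,b)$ an
immersion, we determine exactly which may be inverted.

The proof is short because it never simplifies a functor. Every cone over the
zigzag of spaces defining a functor~$H$ gives a transformation $H\to y_*x^*$,
where $x$ and $y$ are the outer legs of the cone. Each generating
transformation respects these maps, by a one-line identity. A single equation
is then carried along an arbitrary composite, one factor at a time, and at the
end it is a formula for the composite.

The roof and the two hypotheses are Reich's, as is the compatibility of the
roof with transformations that invert no unit~\cite[Proposition~5.2]{Re}. The
closest earlier form of that compatibility is due to Dawson, Par\'e and
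Pronk~\cite{DPP}, who relate pseudofunctors with adjoints to oplax morphisms
out of the bicategory of spans. Our Section~\ref{s:cones} proves a version of
it directly, in Grothendieck's total category~\cite{SGA1}. The two operations
used there are the left rules in the sequent calculus for bifibrations of
Clarke, Scherer and Zeilberger~\cite{CSZ}. What we believe to be new is the
treatment of inverses, the corrected hypothesis and the counterexamples. No
result of \cite{Re}, \cite{DPP} or \cite{CSZ} is assumed.

Section~\ref{s:defs} fixes the definitions and Section~\ref{s:main} states the
results. The whole proof of the main theorem is Section~\ref{s:cones} together
with the first subsection of Section~\ref{s:proofs}. The counterexamples are
in Section~\ref{s:comments}, and an appendix gives the form most convenient in
practice. References to~\cite{Re} use the numbering of the arXiv version.

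\section{Definitions and notation}\label{s:defs}

We keep the terminology of~\cite{Re}. A natural transformation is called
\emph{monic} if all its components are monomorphisms.

\subsection*{Functors and transformations.}

\begin{defn}
A \emph{geofibered category} consists of a category $\Sp$ of \emph{spaces}
with fibered products, a pseudofunctor $X\mapsto\Sh_X$, $f\mapsto f_*$ from
$\Sp$ to categories, and a left adjoint $f^*$ to each $f_*$. Objects of
$\Sh_X$ are \emph{shapes} on~$X$. The \emph{basic transformations} are
\begin{align*}
\unit(f)&\colon \id\to f_*f^*, &
\comp_*&\colon g_*f_*\xrightarrow{\sim}(gf)_*, &
\triv_*&\colon \id_*\xrightarrow{\sim}\id,\\
\counit(f)&\colon f^*f_*\to\id, &
\comp^*&\colon f^*g^*\xrightarrow{\sim}(gf)^*, &
\triv^*&\colon \id^*\xrightarrow{\sim}\id.
\end{align*}
Here $\comp_*$ and $\triv_*$ are the constraints of the pseudofunctor, while
$\comp^*$ and $\triv^*$ represent the bijections
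\begin{equation}\label{eq:conjugate}
\begin{gathered}
\Hom((gf)^*N,M)\cong\Hom(N,(gf)_*M)\cong\Hom(N,g_*f_*M)\cong\Hom(f^*g^*N,M),\\
\Hom(N,M)\cong\Hom(N,\id_*M)\cong\Hom(\id^*N,M).
\end{gathered}
\end{equation}
\end{defn}

\begin{defn}
A \emph{standard geometric functor} (SGF) from $X$ to $Y$ is a word
$H=L_n\cdots L_1$, possibly empty, whose letters
$L_i\colon\Sh_{X_{i-1}}\to\Sh_{X_i}$ have the form $f_*$ or $f^*$, with
$X_0=X$ and $X_n=Y$. The maps $f$ form a zigzag joining $X_0,\dots,X_n$.

A \emph{whiskering} of a transformation $\theta$ is a transformation
$H_2\theta H_1$ with $H_1,H_2$ SGFs. The classes $\comp$ and $\triv$ consist
of the whiskerings of the basic transformations so named and of their
inverses. The class $\SGNT$ consists of all composites of these and of
whiskered units and counits. Composition always requires the words to agree,
and $\langle\cdots\rangle$ denotes closure under composition.
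\end{defn}

A cartesian square $f\tilde g=g\tilde f$ has a \emph{base change morphism}
\[
g^*f_*\xrightarrow{\unit(\tilde g)}g^*f_*\tilde g_*\tilde g^*
\cong g^*g_*\tilde f_*\tilde g^*
\xrightarrow{\counit(g)}\tilde f_*\tilde g^*.
\]
We write $\bc\subset\SGNT$ for the class of whiskerings of these. For any
class $\mathsf A$, we write $\mathsf A^{-1}$ for the inverses of those members
of $\mathsf A$ that are natural isomorphisms.

\subsection*{Roofs and restrictions.}

\begin{defn}
Let $H$ be an SGF from $X$ to $Y$. Move every pushforward to the left of every
pullback by base changes, and then merge the letters of each kind, inserting
an identity if a kind is absent. The result is a transformation
\[
\roof(H)\colon H\to a_{H*}b_H^*
\qquad\text{in }\langle\bc,\comp,\triv\rangle,
\]
the \emph{roof morphism}. We fix one such transformation for each $H$; the
choice will not matter. The common source of $a_H$ and $b_H$ is the
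\emph{roof} of $H$, also written $\roof(H)$. It is the limit of the zigzag
of~$H$ (see Corollary~\ref{cor:roof}).
\end{defn}

Given maps $x\colon S\to X$, $y\colon S\to Y$ and $w\colon S'\to S$, the
\emph{restriction} along $w$ is
\begin{equation}\label{eq:res}
\res(w)\colon\ y_*x^*\xrightarrow{y_*\unit(w)x^*}y_*w_*w^*x^*
\xrightarrow{\comp_*\comp^*}(yw)_*(xw)^*.
\end{equation}
It is monic, or invertible, exactly when $y_*\unit(w)x^*$ is.

\subsection*{Invertible units.}

Fix an SGF $G$ from $X$ to $Y$ and suppose, as Reich does, that the product
$Z=X\times Y$ exists. For an SGF $H$ from $X$ to $Y$, put
\[
W_H=\roof(H)\times_Z\roof(G).
\]

\begin{defn}\label{def:faithful}
Let $\theta=H_2\unit(f)H_1$, where $f\colon V'\to V$ and $H=H_2H_1$ goes from
$X$ to~$Y$. Let $f_W$ be the base change of $f$ along $W_H\to\roof(H)\to V$,
and let $x,y$ be the maps from $W_H$ to $X,Y$. We call $\theta$
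\emph{$G$-faithful} if $y_*\unit(f_W)x^*$ is monic. The class of invertible
$G$-faithful $\theta$ is denoted $\Unit_G$.
\end{defn}

Reich's own class is needed only for comparison. It depends on the following
further data~\cite[Definitions~1.8--1.10, 1.16, 1.17]{Re}.

\begin{defn}\label{def:reich}
A \emph{geolocalizing structure} is a pair of classes $P,Q$ of maps of spaces,
called push- and pull-geolocalizing. Both contain the isomorphisms and are
stable under composition and base change, and
$g^*f_*\to\tilde f_*\tilde g^*$ is invertible whenever $f\in P$ or $g\in Q$.
An SGF is \emph{good} if, after merging adjacent letters of the same kind and
deleting identity letters for as long as possible, either all its pushforwards
are along $P$ or all its pullbacks are along~$Q$. A transformation is good if
its domain and codomain are.

An \emph{acyclicity structure} is a class $C$ of pairs $(a,b)$ of maps with a
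common source, such that:
\begin{enumerate}
\item $C$ contains $(a,i)$ and $(i,b)$ for $a\in P$, $b\in Q$ and $i$
invertible;
\item if $(a,b)\in C$ and $a_*\unit(f)b^*$ is good and invertible, then
$a_*\unit(f)$ or $\unit(f)b^*$ is invertible;
\item $C$ is stable under base change along maps to the targets of $a$ and
$b$.
\end{enumerate}
The class $\Unit$ consists of the good transformations $H_2A\unit(f)BH_1$ for
which $A\unit(f)B$ is invertible and $(a_{AB},b_{AB})\in C$.
\end{defn}

\section{Main theorems}\label{s:main}

The first result holds in any geofibered category, with no geolocalizing or
acyclicity structure.

\begin{thm}\label{thm:main}
Let $F$ and $G$ be SGFs from $X$ to $Y$, let $Z=X\times Y$, and let $p,q$ be
the projections of $\roof(F)\times_Z\roof(G)$ to $\roof(F),\roof(G)$. Suppose
that $a_{G*}\unit(q)b_G^*$ is invertible and that the roof morphism of $G$ is
invertible, or merely monic. Then there is at most one $\phi\colon F\to G$ in
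$\langle\SGNT,\bc^{-1},\Unit_G^{-1}\rangle$. It is determined by
\begin{equation}\label{eq:formula}
\roof(G)\circ\phi=\res(q)^{-1}\circ\res(p)\circ\roof(F).
\end{equation}
\end{thm}

Reich's Theorem~2.4 is the same uniqueness assertion, for invertible
$\roof(G)$, with $\Unit$ in place of $\Unit_G$. Some change is unavoidable.

\begin{prop}\label{prop:false}
There is a geofibered category with geolocalizing and acyclicity structures,
and an SGF $F=G$ satisfying both invertibility hypotheses, such that
$\langle\SGNT,\Unit^{-1}\rangle$ contains an automorphism of $F$ other than
the identity.
\end{prop}

Faithfulness is usually easy to check. Call a map $f$ of spaces
\emph{universally faithful} if $\tilde f^*$ is a faithful functor for every
base change $\tilde f$ of~$f$. Examples are maps with a section in any
geofibered category, surjections for \'etale or classical sheaves, and
faithfully flat maps for quasicoherent sheaves.

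\begin{lem}\label{lem:conditions}
A transformation $\theta=H_2\unit(f)H_1$ is $G$-faithful for every $G$ in
either of the following cases:
\begin{enumerate}
\item $f$ is universally faithful;
\item $\theta\in\Unit$ and every map of spaces is push-geolocalizing.
\end{enumerate}
\end{lem}

\begin{cor}
Reich's Theorem~2.4 holds for the class $\langle\SGNT,\bc^{-1}\rangle$ in
every geofibered category. It holds for his full class whenever the members of
$\Unit$ are $G$-faithful, in particular when every map is
push-geolocalizing.\qed
\end{cor}

Reich's principal example takes $P$ proper, $Q$ smooth and $C$ the
immersions~\cite[Lemma~2.7]{Re}. For derived categories of varieties, the two
kinds of unit examined in his proof of that lemma are faithful.

\begin{lem}\label{lem:etale}
Let $\Sp$ be the category of separated schemes of finite type over an
algebraically closed field $k$, and let $\Sh_X=D^b_c(X,\Lambda)$, where
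$\Lambda=\mathbb F_\ell$ or $\mathbb Q_\ell$ and $\ell$ is invertible in~$k$.
Let $(a,b)\colon T\to Y\times X$ be an immersion, and let $f\colon T'\to T$ be
such that $a_*\unit(f)b^*$ is invertible. If $a$ and $af$ are proper, or if
$b$ and $bf$ are smooth, then $f$ is universally faithful.
\end{lem}

\section{Simplification via cones}\label{s:cones}

\subsection*{Arrows between shapes.}

Let $f\colon X\to Y$, and let $N$ and $M$ be shapes on $Y$ and $X$. An
\emph{arrow} $N\arr M$ \emph{over} $f$ is a morphism $N\to f_*M$. If $\alpha$
lies over $g$ and is followed by $\beta$ over $f$, their composite
$\beta\alpha$ is the arrow $\comp_*\circ g_*\beta\circ\alpha$ over~$gf$. The
pseudofunctor axioms say that this makes a category, and that $\triv_*$
identifies the arrows over $\id_X$ with the morphisms of $\Sh_X$. Composition
with such morphisms is given by $m\beta n=f_*m\circ\beta\circ n$.

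The identity of $f_*M$ and the unit $N\to f_*f^*N$ define arrows over $f$,
\[
\pi_f\colon f_*M\arr M,\qquad \iota_f\colon N\arr f^*N,
\]
natural in $M$ and $N$. Every arrow over $f$ is $\pi_fn$ for a unique
morphism~$n$. Every arrow $N\arr E$ over a composite $fr$ is $\xi'\iota_f$ for
a unique arrow $\xi'$ over~$r$, because
$\Hom(f^*N,r_*E)\cong\Hom(N,(fr)_*E)$. The six basic transformations satisfy
\begin{equation}\label{eq:six}
\begin{aligned}
\pi_f\unit(f)&=\iota_f, &\quad \pi_{gf}\comp_*&=\pi_f\pi_g, &\quad
\triv_*&=\pi_{\id},\\
\counit(f)\,\iota_f&=\pi_f, & \comp^*\iota_f\iota_g&=\iota_{gf}, &
\triv^*\iota_{\id}&=\id.
\end{aligned}
\end{equation}
The first row restates the definitions. The second row consists of a triangle
identity and the two bijections~\eqref{eq:conjugate} evaluated at an identity
morphism.

\subsection*{Transport along a cone.}

A \emph{cone} on $H=L_n\cdots L_1$ with vertex $S$ is a family
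$s=(s_0,\dots,s_n)$ of maps $s_i\colon S\to X_i$ commuting with the zigzag.
Its \emph{ends} are $x=s_0$ and $y=s_n$. For $w\colon S'\to S$ we put
$sw=(s_0w,\dots,s_nw)$.

We \emph{transport} an arrow $\xi\colon M\arr E$ over $x$ to an arrow
$\xi^s\colon HM\arr E$ over $y$, one letter at a time. At a letter $L_i=f_*$,
replace $\xi$ by $\xi\pi_f$. At a letter $L_i=f^*$, replace $\xi$ by the
unique $\xi'$ over $s_i$ with $\xi'\iota_f=\xi$. For a morphism
$m\colon M'\to M$ and an arrow $\zeta\colon E\arr E'$ over $w$, we have
\begin{equation}\label{eq:natural}
(\zeta\,\xi\,m)^{sw}=\zeta\,\xi^s\,H(m).
\end{equation}
It suffices to check this for one letter, where it follows from the naturality
of $\pi_f$, or from that of $\iota_f$ and the uniqueness of~$\xi'$.

Define $\rho^s\colon H\to y_*x^*$ by $\pi_y\rho^s=(\iota_x)^s$. It is natural
by~\eqref{eq:natural}. The cones on $y_*x^*$ itself are the $\tau w$, where
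$\tau=(x,\id,y)$, and $\rho^\tau=\id$.

\begin{lem}\label{lem:res}
We have $\rho^{sw}=\res(w)\rho^s$. Moreover $\res(\id)=\id$ and
$\res(ww')=\res(w')\res(w)$.
\end{lem}

\begin{proof}
Let $\zeta=\comp^*\iota_w\colon x^*M\arr(xw)^*M$. By~\eqref{eq:six} and the
naturality of $\pi$, we have $\zeta\iota_x=\iota_{xw}$ and
$\pi_{yw}\res(w)=\comp^*\pi_w\unit(w)\,\pi_y=\zeta\pi_y$. Hence,
by~\eqref{eq:natural},
\[
\pi_{yw}\rho^{sw}=(\zeta\iota_x)^{sw}=\zeta\pi_y\rho^s
=\pi_{yw}\res(w)\rho^s,
\]
which is the first claim. For $s=\tau$ it gives $\res(w)=\rho^{\tau w}$, and
the other two claims follow.
\end{proof}

\subsection*{Matching cones.}

Let $s$ and $s'$ be cones on $H$ and $H'$ with the same vertex and the same
ends. A transformation $\theta\colon H\to H'$ \emph{matches} $s$ with $s'$ if
$\xi^{s'}\theta=\xi^s$ for all~$\xi$. Taking $\xi=\iota_x$, we then have
\begin{equation}\label{eq:match}
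\rho^{s'}\theta=\rho^s.
\end{equation}

\begin{prop}\label{prop:match}
Let $\theta\colon H\to H'$ lie in $\langle\SGNT,\bc^{-1}\rangle$. For every
cone $s'$ on $H'$ there is a cone $s$ on $H$ that $\theta$ matches with~$s'$.
If $\theta\in\langle\bc,\comp,\triv\rangle$, then $s'\mapsto s$ can be taken
to be a bijection commuting with the operations $s\mapsto sw$.
\end{prop}

\begin{proof}
Matchings compose. If an invertible $\theta$ matches $s$ with $s'$, then
$\theta^{-1}$ matches $s'$ with~$s$. Matchings also survive whiskering. A cone
on $H_2HH_1$ consists of cones $t_1,s,t_2$ on $H_1,H,H_2$ whose adjacent ends
agree, and \eqref{eq:natural} gives
\[
((\xi^{t_1})^{s'})^{t_2}\,(H_2\theta H_1)
=((\xi^{t_1})^{s'}\theta)^{t_2}=((\xi^{t_1})^{s})^{t_2}.
\]

For the basic transformations we use the following table. In each row $r$ is
an arbitrary map, so that $s'$ is an arbitrary cone, and the last column comes
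from~\eqref{eq:six}.
\[
\begin{array}{llll}
\theta & s & s' & \text{reason that }\xi^{s'}\theta=\xi^s\\ \hline
\unit(f) & (fr) & (fr,r,fr) & \xi'\pi_f\unit(f)=\xi'\iota_f=\xi\\
\counit(f) & (r,fr,r) & (r) & (\xi\counit(f))\,\iota_f=\xi\pi_f\\
\comp_* & (r,fr,gfr) & (r,gfr) & \xi\pi_{gf}\comp_*=\xi\pi_f\pi_g\\
\comp^* & (gfr,fr,r) & (gfr,r) &
  (\xi'\comp^*)\,\iota_f\iota_g=\xi'\iota_{gf}=\xi\\
\triv_* & (r,r) & (r) & \xi\triv_*=\xi\pi_{\id}\\
\triv^* & (r,r) & (r) & (\xi\triv^*)\,\iota_{\id}=\xi
\end{array}
\]
The last four rows are bijections, so they serve for the inverses as well.
This settles $\SGNT$.

Finally, consider a base change $g^*f_*\to\tilde f_*\tilde g^*$. A cone on
either side is determined by its ends $(x,y)$, and on both sides the pairs
that occur are those with $fx=gy$. The matching just constructed preserves
ends, so it is this bijection. That settles $\bc$ and $\bc^{-1}$.
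\end{proof}

\begin{cor}\label{cor:roof}
There is a limit cone $u_H$ on $H$ with vertex $\roof(H)$ and ends
$(b_H,a_H)$, such that the roof morphism is $\rho^{u_H}$.
\end{cor}

\begin{proof}
Let $u_H$ correspond to the limit cone $\tau$ on $a_{H*}b_H^*$ under the
bijection of Proposition~\ref{prop:match}, and use~\eqref{eq:match}.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection*{Proof of Theorem~\ref{thm:main}.}

Let $\lambda\colon F\to a_{G*}b_G^*$ be the right side of~\eqref{eq:formula}.
For an SGF $H$ from $X$ to $Y$, call $\psi\colon F\to H$ \emph{compatible} if
\begin{equation}\label{eq:compatible}
\rho^s\psi=\res(t)\lambda
\end{equation}
for every map $t\colon S\to\roof(G)$ and every cone $s$ on $H$ with ends
$(b_Gt,a_Gt)$. Such pairs $(s,t)$ are the same as maps $S\to W_H$. By
Lemma~\ref{lem:res}, the equation for $(s,t)$ implies the equation for
$(sw,tw)$. So it is enough to check it for the universal pair, whose vertex
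is~$W_H$.

We show that every $\psi\colon F\to H$ in
$\langle\SGNT,\bc^{-1},\Unit_G^{-1}\rangle$ is compatible, by induction on the
number of factors.

\emph{The identity.} For $H=F$ the universal pair is $(u_Fp,q)$, and
$\rho^{u_Fp}=\res(p)\roof(F)=\res(q)\lambda$.

\emph{A factor $\theta\colon H\to H'$ in $\SGNT$ or $\bc^{-1}$.} Suppose that
$\psi$ is compatible, and let $(s',t)$ be a pair for~$H'$. With $s$ as in
Proposition~\ref{prop:match}, we get
$\rho^{s'}\theta\psi=\rho^s\psi=\res(t)\lambda$.

\emph{The inverse of $\theta=H_2\unit(f)H_1\colon H\to H'$ in $\Unit_G$.}
Suppose that $\psi'\colon F\to H'$ is compatible, and put
$\psi=\theta^{-1}\psi'$. Let $(s,t)$ be the universal pair for $H$, and let
$w=f_W$ be as in Definition~\ref{def:faithful}. The leg of $sw$ at $V$ factors
through~$f$. By the first row of the table, $\theta$ therefore matches $sw$
with a cone $s'$ on~$H'$, and
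\[
\res(w)\rho^s\psi=\rho^{sw}\psi=\rho^{s'}\psi'=\res(tw)\lambda
=\res(w)\res(t)\lambda.
\]
Since $\theta$ is $G$-faithful, $\res(w)$ is monic. Cancelling it
gives~\eqref{eq:compatible}.

Thus every $\phi\colon F\to G$ in the class is compatible. For the pair
$(u_G,\id)$ this says $\roof(G)\phi=\lambda$, which is~\eqref{eq:formula}. It
determines $\phi$ because $\roof(G)$ is monic.\qed

\subsection*{Proof of Lemma~\ref{lem:conditions}.}

In the first case $f_W^*$ is faithful, so $\unit(f_W)$ is monic, and the right
adjoint $y_*$ preserves monomorphisms.

For the second case we need a general observation about a whiskered unit
$\theta=H_2\unit(f)H_1\colon H\to H'$. A cone on $H'$ is a cone on $H$
together with a lift of one leg along~$f$. So the projection
$f_H\colon\roof(H')\to\roof(H)$ is a base change of $f$, and $\theta$ matches
$u_Hf_H$ with $u_{H'}$. Hence $\roof(H')\theta=\res(f_H)\roof(H)$. When both
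roof morphisms are invertible, it follows that
\begin{equation}\label{eq:test}
\theta\text{ is invertible}\iff
a_{H*}\unit(f_H)b_H^*\text{ is invertible}.
\end{equation}

Now let every map be push-geolocalizing, so that all roof morphisms are
invertible and all SGFs are good. Write $\theta=H_2A\unit(f)BH_1$ as in
Definition~\ref{def:reich}, and put $H=H_2ABH_1$. Let $a,b$ be the projections
from $\roof(H)$ to $\roof(H_2),\roof(H_1)$. The pair $(a,b)$ is a base change
of $(a_{AB},b_{AB})$, so it lies in~$C$. It is also the roof of
$b_{H_2}^*AB\,a_{H_1*}$, so \eqref{eq:test} shows that $a_*\unit(f_H)b^*$ is
invertible. We have $a_H=a_{H_2}a$ and $b_H=b_{H_1}b$. By the second axiom
for~$C$, one of $a_{H*}\unit(f_H)$ and $\unit(f_H)b_H^*$ is therefore
invertible. If $v\colon W_H\to\roof(H)$ is the projection, then one of
\[
a_{H*}\unit(f_H)\,v_*x^*,\qquad y_*v^*\unit(f_H)\,b_H^*
\]
is invertible. Both domains have roof $W_H$, so \eqref{eq:test} shows that
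$y_*\unit(f_W)x^*$ is invertible.\qed

\subsection*{Proof of Lemma~\ref{lem:etale}.}

We use the standard formalism of \'etale cohomology~\cite{SGA4,De}: base
change and the projection formula for $f_!$, the equality $f_!=f_*$ for proper
$f$, Verdier duality, and the fact that for smooth $b$ the object $b^!\Lambda$
is invertible and commutes with base change.

Let $x$ be a closed point of $X$, and denote fibers over $x$ by a subscript.
The inclusion of $x$ is proper, so \eqref{eq:test} applies to
$a_*\unit(f)b^*x_*$. It shows that $a_{x*}$ takes
$\Lambda\to f_{x*}\Lambda$ to an isomorphism. Since $a_x\colon T_x\to Y$ is an
immersion, $a_{x*}$ is fully faithful. Hence $\Lambda\to f_{x*}\Lambda$ is an
isomorphism for every~$x$.

We claim that $f_!L$ is invertible for some $L\in\Sh_{T'}$. If $a$ and $af$
are proper, then so is $f$. The map $\Lambda\to f_*\Lambda=f_!\Lambda$ is then
an isomorphism on every $T_x$, and we take $L=\Lambda$. If $b$ and $bf$ are
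smooth, take $L=(bf)^!\Lambda=f^!b^!\Lambda$. The objects $b^!\Lambda$ and $L$
restrict to the dualizing complexes $\omega$ of $T_x$ and $f_x^!\omega$ of
$T'_x$. So the counit $f_!L\to b^!\Lambda$ restricts to the counit
$f_{x!}f_x^!\omega\to\omega$, which is the Verdier dual of
$\Lambda\to f_{x*}\Lambda$. Hence $f_!L\cong b^!\Lambda$, proving the claim.

For any cartesian square $f\tilde g=g\tilde f$ we now have, naturally in $N$,
\[
\tilde f_!(\tilde f^*N\otimes\tilde g^*L)\cong N\otimes g^*f_!L.
\]
The right side is a faithful functor of $N$, so $\tilde f^*$ is faithful.\qed

\section{Comments and acknowledgements}\label{s:comments}

\subsection*{Counterexamples.}

The first example proves Proposition~\ref{prop:false}.

\begin{ex}\label{ex:groupoid}
Let $\Sp$ be the ordinary category of finite groupoids and functors, which has
finite limits. Let $\Sh_X$ be the category of functors from $X$ to sets, with
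$f^*$ precomposition and $f_*$ right Kan extension. The maps $\comp^*$ and
$\triv^*$ are identities, and \eqref{eq:conjugate} defines $\comp_*$ and
$\triv_*$.

Let $P$ and $Q$ be the isomorphisms, and let $C$ be the class of all pairs.
The first and third axioms for $C$ are clear. For the second, if $a_*b^*$ is
good then $a$ or $b$ is an isomorphism. So $a_*$ or $b^*$ is an equivalence,
and it can be cancelled from an invertible $a_*\unit(f)b^*$.

Let $X$ be the group $\{1,\sigma\}$, viewed as a groupoid with one object. Let
$I$ have two objects $0,1$ and exactly one arrow from any object to any
object, and write $e\colon0\to1$. Put $Y=X\times I$, with its two inclusions
$i_0,i_1\colon X\to Y$. Let $b\colon Y\to X$ be the projection, and define
$b'\colon Y\to X$ by $b'(g,\id)=g$ and $b'(g,e^{\pm1})=\sigma g$. Then
$bi_n=b'i_n=\id_X$ for $n=0,1$.

Each $i_n$ is an equivalence of groupoids, so $\unit(i_n)$ is invertible. The
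transformation $\unit(i_n)b^*$ is good: its domain $b^*$ has no pushforward,
and its codomain reduces to $i_{n*}$, which has no pullback. Thus it lies in
$\Unit$, and so does $\unit(i_n)b'^*$. We obtain isomorphisms
\[
\beta_n\colon\ b^*\xrightarrow{\ \unit(i_n)b^*\ }i_{n*}i_n^*b^*
\cong i_{n*}\cong i_{n*}i_n^*b'^*
\xrightarrow{\ (\unit(i_n)b'^*)^{-1}\ }b'^*,
\]
which lie in $\langle\SGNT,\Unit^{-1}\rangle$ together with their inverses.

By adjunction $i_n^*\beta_n$ is the identity. So for a set $M$ with an action
of $\sigma$, the component of $\beta_n$ at the object $n$ is $\id_M$.
Naturality along $e$ forces its component at the other object to be~$\sigma$.
Hence $\beta_1^{-1}\beta_0\colon b^*\to b^*$ is the action of $\sigma$, which
is not the identity.

Yet $F=G=b^*$ satisfies both hypotheses. Its roof morphism is a
trivialization. Its roof $(b,\id)\colon Y\to X\times Y$ is a monomorphism, so
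$q$ is an isomorphism.\qed
\end{ex}

\begin{ex}\label{ex:line}
Consider constructible \'etale sheaves of $\mathbb F_\ell$-modules, not
derived, on schemes of finite type over an algebraically closed field $k$ in
which $\ell$ is invertible. Let $(a,b)\colon T\to Y\times X$ be an immersion.
Suppose that $a_*\unit(f)b^*$ is invertible but that $f\colon T'\to T$ is not
surjective. Choose a point $t\colon\Spec k\to T$ outside its image, and put
\[
h=(f,t)\colon T'\sqcup\Spec k\to T,\qquad
F=(ah)_*(bh)^*,\qquad G=(at)_*(bt)^*.
\]
Then $\roof(F)\times_Z\roof(G)=\Spec k=\roof(G)$, so both hypotheses hold. The
inclusions $j_1,j_2$ of the two summands give a decomposition
$F=(af)_*(bf)^*\oplus G$. Of the two transformations
\[
\res(j_2),\qquad \res(t)\res(f)^{-1}\res(j_1)
\]
from $F$ to $G$, the first is the identity on the summand $G\neq0$ and the
second is zero there.

This situation occurs with $X=\Spec k$, $T=Y=\mathbb A^1$, $a=\id$, and $f$
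the inclusion of $\mathbb A^1\setminus\{0\}$. Indeed $\unit(f)b^*$ is
invertible, because $\mathbb A^1$ is normal and the sheaves $b^*M$ are
constant. The maps $b$ and $bf$ are smooth. So if $Q$ is the class of smooth
maps, this unit lies in $\Unit$ for every class $C$ satisfying the first
axiom, including Reich's class of immersions. The punctured plane gives the
same example for quasicoherent sheaves and flat maps.
\end{ex}

\subsection*{Comments.}

Example~\ref{ex:line} and Lemma~\ref{lem:conditions} together give an exact
criterion for these \'etale sheaves. Let $a_*\unit(f)b^*$ be invertible, with
$(a,b)$ an immersion. Its inverse can be adjoined to
$\langle\SGNT,\bc^{-1}\rangle$ without destroying the uniqueness theorem if
and only if $f$ is surjective, that is, if and only if the unit is
$G$-faithful for all~$G$.

The gap in~\cite{Re} is at the end of the proof of Proposition~5.5. There
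Lemma~5.4 supplies an invertible transformation into a longer SGF, which is
then replaced by its roof. That roof morphism need not be invertible. In
Example~\ref{ex:groupoid}, for instance, $i_1^*i_{0*}$ is an equivalence but
its roof is empty.

When $(a,b)\colon T\to Y\times X$ is a monomorphism, any repair of that step
must make the inverted unit $a_*\unit(f)b^*$ faithful. Reich's Proposition~5.5
asserts in particular that, given a transformation in his class, some space
maps over $Z$ to the roofs of its domain and codomain, the second map $g$
having $\res(g)$ invertible. Apply this to $\res(v)\res(f)^{-1}$, where
$v\colon T\times_Z\roof(G)\to T$ is the projection. Since $T\to Z$ is a
monomorphism, $g$ factors as $f_Wg'$. Then $\res(g')\res(f_W)$ is invertible,
and $\res(f_W)$ is monic.

Lemma~\ref{lem:etale} does not cover every member of $\Unit$ in the derived
\'etale setting. Reich's definition lets the domain and codomain be good for
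different reasons, and it does not ask $A\unit(f)B$ itself to be good. We have
not decided whether the printed theorem holds for those remaining members.

\subsection*{Acknowledgements.}

The line with its origin detached, which appears in Example~\ref{ex:line}, is
borrowed from an example of Paul Balmer~\cite[Example~7.1]{Re}. There it shows
the need for the hypothesis on the roof morphism.

\appendix
\section{User guide}

The most common situation is the following. Two transformations $F\to G$ in
$\langle\SGNT,\bc^{-1}\rangle$ are given, the base changes that bring $G$ to
the form $a_*b^*$ are invertible, and $\roof(F)\to X\times Y$ is a
monomorphism. The last condition holds, for example, when $F$ is $f_*$, $g^*$
or $g^*f_*$.

The two transformations are then equal. Proposition~\ref{prop:match}, applied
to $u_G$, gives a map $\roof(G)\to\roof(F)$ over $X\times Y$. So the
monomorphism $q$ has a section and is an isomorphism, and
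Theorem~\ref{thm:main} applies. One of the two transformations may also
contain inverses of invertible whiskered units along universally faithful
maps.

\end{document}
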